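\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}

\title{A Sharp Tur\'an Theorem\\ for Rank-Three Matroids without a Large Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(M\) be a matroid of rank three, and let \(p(M)\) be the largest
probability that three independent samples from a distribution on its ground
set form a basis. For all sufficiently large \(k\), we show that
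\(p(M)\le1-1/k^2\) if \(M\) has no \(U_{3,2k+1}\)-minor, and that
\(p(M)\le4k^4/(2k^2+1)^2\) if \(M\) has no \(U_{3,2k+2}\)-minor. Both bounds
are sharp. Thus Tur\'an's conjectured bound for triple systems holds for
matroid basis hypergraphs once the forbidden clique is large. This solves the
rank-three density problem of van der Pol, Walsh and Wigal for \(U_{3,t}\)
for all but finitely many \(t\). In every rank \(r\ge3\), the Tur\'an basis
density of \(U_{3,t}\) is \(1-(4+o(1))/t^2\), uniformly in \(r\).
\end{abstract}

\section{Introduction}

Let \(M\) be a matroid of rank \(r\) with finite ground set \(E\) and family
of bases \(\mathcal B(M)\). Put
\[
 B_M(w):=\sum_{B\in\mathcal B(M)}\prod_{e\in B}w_e,
 \qquad
 p(M):=r!\,\max\Bigl\{B_M(w):w\ge0,\ \sum_{e\in E}w_e=1\Bigr\}.
\]
Then \(p(M)\) is the largest probability that \(r\) independent samples from
a distribution on \(E\) form a basis. It is \(r!\,r^{-r}\) times the basis
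mass \(B_M^\star\) that Zhang~\cite{Zhang} bounded for binary matroids with
no Fano minor.

An \emph{arc} in a rank-three matroid is a set whose subsets of size at most
three are all independent. For \(t\ge3\), an arc of size \(t\) is the same as
a \(U_{3,t}\)-minor, or a complete subhypergraph \(K_t^{(3)}\) of the basis
hypergraph. Tur\'an~\cite{Turan} conjectured that triple systems with no
\(K_t^{(3)}\) have limiting density at most \(1-4/(t-1)^2\). Van der Pol,
Walsh and Wigal~\cite{PWW} posed the corresponding problem for matroids.
They found the values \(4/9\) for \(t=4\) and \(3/4\) for \(t=5\), and proved
structure theorems as an approach to larger \(t\). For large \(t\), the best
earlier upper bound that we know is the general bound
\(1-2/[(t-1)(t-2)]\) of de~Caen~\cite{deCaen}.

\begin{theorem}
\label{thm:main}
There is an absolute constant \(k_0\) such that, for every integer
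\(k\ge k_0\) and every matroid \(M\) of rank three,
\[
 p(M)\le
 \begin{cases}
 1-\dfrac1{k^2}&\text{if \(M\) has no \(U_{3,2k+1}\)-minor},\\[3mm]
 \left(\dfrac{2k^2}{2k^2+1}\right)^{2}
   &\text{if \(M\) has no \(U_{3,2k+2}\)-minor}.
 \end{cases}
\]
Neither bound can be lowered.
\end{theorem}

The bounds are approached by the natural candidates: \(k\) lines in general
position, with one further point in the second case. The work lies in the
upper bound, which must also cover finite geometries such as Steiner systems
with arbitrary weights. Our \(k_0\) is very large, and we do not settle the
finitely many cases \(6\le t\le2k_0\).

\paragraph{Proof outline.}
As in~\cite{Zhang}, we restrict a maximiser to its positive
support and read the first-order conditions as a normalisation of the geometry.
We then treat heavy and light parts separately. The first-order conditions go
back to Motzkin and Straus~\cite{MS} and are also used in~\cite{PWW}.
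In~\cite{Zhang} they make every column a unit vector. Here they say that
every point sees the same weight of collinear pairs
(Section~\ref{sec:optimal}). We scale that weight to one. The total weight is
then \(m=(1-p(M))^{-1/2}\), each line has weight at most one, and we need an
arc with at least \(2m\) points.

Lines of weight close to one are disjoint, and the local lemma places two
arc points on each of them (Section~\ref{sec:heavy}). For the other lines we
take a random sample with no short cycles, as in~\cite{KPS,DLR}, and select
its points one at a time (Sections~\ref{sec:rounding} and~\ref{sec:light}).
The selection rule is borrowed from online edge colouring~\cite{CPW,KLSST},
and the task is related to conflict-free matching~\cite{DP,GJKKL}. Such
methods ordinarily lose \(o(m)\) points, which is too much for an exact
bound. Using the first-order conditions, we make every loss a small multiple
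of the distance from a union of lines of weight one. The result is an arc of
size at least
\[
 2m+\tfrac1{400}\nu(R),
\]
where \(\nu(R)\) is the weight outside the heavy lines. Near the extremum
this weight is therefore bounded, and Section~\ref{sec:rank-three} deduces
that \(k\) lines and at most one point cover the support.

\medskip
Let \(\ex(n,r,t)\) be the largest number of bases of an \(n\)-element
rank-\(r\) matroid with no \(U_{3,t}\)-minor, and let
\(\pi(r,t):=\lim_{n\to\infty}\ex(n,r,t)/\binom nr\) be the Tur\'an basis
density. For the excluded minor \(U_{3,t}\), Problem~1.1 of~\cite{PWW} asks
for \(\ex(n,r,t)\), \(\pi(r,t)\) and \(\lim_{r\to\infty}\pi(r,t)\). Both
limits are shown there to exist.

\begin{corollary}
\label{cor:densities}
For \(k\ge k_0\),
\[
 \pi(3,2k+1)=1-\frac1{k^2},
 \qquad
 \pi(3,2k+2)=\left(\frac{2k^2}{2k^2+1}\right)^2.
\]
Moreover, \(\pi(r,t)=1-(4+o(1))/t^2\) as \(t\to\infty\), uniformly in
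\(r\ge3\). The same estimate holds for \(\lim_{r\to\infty}\pi(r,t)\).
\end{corollary}

Corollary~\ref{cor:exact} gives the exact value of \(\ex(n,3,t)\) for each
\(t>2k_0\) and all sufficiently large \(n\).

\section{Optimal weightings}
\label{sec:optimal}

Deleting loops and merging each parallel class into one element do not
change \(p(M)\), so we may work with simple matroids. We begin with the
first-order conditions of \cite[Lemma~2.1]{Zhang}, stated in terms of
probabilities.

\begin{lemma}
\label{lem:kkt}
Let \(M\) have rank \(r\ge1\), let the distribution \(w\) attain \(p(M)\),
and suppose that \(w_e>0\). Then \(e\) and \(r-1\) independent samples from
\(w\) form a basis with probability exactly \(p(M)\). In particular, \(e\) is
not a loop and \(p(M)\le p(M/e)\).
\end{lemma}

\begin{proof}
Weight can be moved in either direction between two elements of the support,
so the partial derivatives of \(B_M\) agree there. By Euler's identity their
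value is \(rB_M(w)\). The probability in question is
\((r-1)!\,\partial_eB_M(w)=p(M)>0\). Finally, \(\partial_eB_M=B_{M/e}\), and
the weights outside \(e\) sum to at most one.
\end{proof}

Now let \(M\) be simple of rank three. Its elements are \emph{points}, its
rank-two flats are \emph{lines}, and \(xy\) is the line through distinct
points \(x,y\). A \emph{secant} of an arc is a line through two of its
points. We write \(\alpha(X)\) for the largest size of an arc contained in
\(X\). Put
\[
 D(x):=\{(y,z)\in E^2:\{x,y,z\}\text{ is not a basis}\},
\]
where repeated points are allowed. A positive weighting \(\nu\) of \(E\) is
\emph{balanced} if
\begin{equation}
 \sum_{(y,z)\in D(x)}\nu(y)\nu(z)=1\qquad\text{for every }x\in E.
 \label{eq:balanced}
\end{equation}
We write \(\nu(X)=\sum_{x\in X}\nu(x)\) and call \(m:=\nu(E)\) the
\emph{mass} of \(\nu\).

Suppose that \(w\) attains \(p(M)\), and put \(\theta=1-p(M)\). Samples may
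coincide, so \(\theta>0\). The restriction of \(M\) to the support of \(w\)
has rank three, and Lemma~\ref{lem:kkt} shows that \(\theta^{-1/2}w\) is a
balanced weighting of this restriction, of mass \(\theta^{-1/2}\).

From here to the end of Section~\ref{sec:light}, \(\nu\) is a balanced
weighting of mass \(m\ge10\).

\begin{lemma}
\label{lem:pencils}
Every line \(L\) and every point \(x\) satisfy \(\nu(L)\le1\),
\(\nu(x)\le1/m\), and
\begin{equation}
 \sum_{y\ne x}\nu(y)\nu(xy)\le1.
 \label{eq:one-pencil}
\end{equation}
For distinct points \(u,v\),
\begin{equation}
 \sum_{z\notin uv}\nu(z)\nu(uz)\nu(vz)\le6m^{-1/3}.
 \label{eq:two-pencils}
\end{equation}
\end{lemma}

\begin{proof}
The set \(D(x)\) contains \(L\times L\) for each line \(L\ni x\). It also
contains \(\{x\}\times E\), and all pairs \((y,z)\) with \(y\ne x\) and
\(z\in xy\). This gives the first three bounds.

Put \(\beta=m^{-1/3}\). By \eqref{eq:one-pencil}, the terms of
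\eqref{eq:two-pencils} with \(\nu(uz)\le\beta\) sum to at most \(\beta\), as
do those with \(\nu(vz)\le\beta\). A line \(N\ni u\) with \(\nu(N)>\beta\)
has \(\nu(N\setminus u)\ge\beta/2\). Since \eqref{eq:one-pencil} reads
\(\sum_{N\ni u}\nu(N\setminus u)\nu(N)\le1\), the weights of these lines sum
to at most \(2/\beta\). The same holds at \(v\). Two distinct lines share at
most one point, and its weight is at most \(1/m\). Hence the remaining terms
sum to at most \((2/\beta)^2/m=4\beta\).
\end{proof}

\section{Heavy lines}
\label{sec:heavy}

A line of weight close to one accounts for nearly all of
\eqref{eq:balanced} at each of its points. Those points therefore lie in few
other collinear triples.

Fix \(\delta=1/200\). A line is \emph{heavy} if its weight exceeds
\(1-\delta\), and \emph{light} otherwise. Heavy lines are pairwise disjoint,
since two of them through \(x\) would contribute at least
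\(2(1-\delta)^2-m^{-2}>1\) to \eqref{eq:balanced}. Let \(h\) be the number of
heavy lines and \(R\) the set of points on none of them. Put
\[
 \sigma(x):=
 \begin{cases}
 1-\nu(L)^2,&x\text{ on the heavy line }L,\\
 1,&x\in R,
 \end{cases}
 \qquad
 \kappa:=\sum_{L\text{ heavy}}\bigl(1-\nu(L)\bigr).
\]
For \(x\) on a heavy line \(L\), the number \(\sigma(x)\le2\delta\) is the
weight of \(D(x)\setminus(L\times L)\). We shall measure all errors against
\(S:=\sum_x\nu(x)\sigma(x)\). The definitions give
\begin{equation}
 m=h-\kappa+\nu(R),\qquad S\le2\kappa+\nu(R).
 \label{eq:deficit}
\end{equation}

\begin{lemma}
\label{lem:light}
Every point \(x\) satisfies \(\nu(x)\le2\sigma(x)/m\) and
\begin{equation}
 \sum_{\substack{N\ni x\\N\text{ light}}}\nu(N\setminus x)^2
 \le\sum_{\substack{y\ne x\\xy\text{ light}}}\nu(y)\nu(xy)
 \le\sigma(x).
 \label{eq:light-pencil}
\end{equation}
A light line that meets a heavy line has weight at most \(1/2\).
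\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:light-pencil} holds line by line. For
\(x\in R\), the other two bounds at \(x\) follow from
Lemma~\ref{lem:pencils}. Let \(x\) lie on a heavy line \(L\), and put
\(D'=D(x)\setminus(L\times L)\). The set \(D'\) contains
\(\{x\}\times(E\setminus L)\), of weight at least \(\nu(x)m/2\). It also
contains every pair \((y,z)\) with \(y\ne x\), \(xy\) light and \(z\in xy\).
This proves both bounds. If \(N\ni x\) is light, then \(D'\) contains all of
\(N\times N\) except \((x,x)\), so \(\nu(N)^2\le2\delta+m^{-2}<1/4\).
\end{proof}

We use the following form of the Lov\'asz local lemma. Suppose that finitely
many events are each determined by at most three of a family of independent
variables, and that the probabilities of the events involving any one
variable sum to at most \(1/12\). Then with positive probability none of the
events occurs. This follows from \cite[Lemma~5.1.1]{AS} on assigning to each
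event twice its probability.

\begin{proposition}
\label{prop:extension}
For every \(b\) there is \(m_1(b)\) with the following property. If
\(m\ge m_1(b)\) and \(A_0\subseteq R\) is an arc with \(|A_0|\le b\), then
\(\alpha(E)\ge|A_0|+2h\).
\end{proposition}

\begin{proof}
On each heavy line \(L\), take two samples from the distribution
\(\nu/\nu(L)\), all samples being independent. A given sample equals \(y\)
with probability at most \(2\nu(y)\), and the expected number of samples at
\(y\) is at most \(3\nu(y)\). The samples extend \(A_0\) to an arc of size
\(|A_0|+2h\) unless an event of one of the following kinds occurs. For each
kind we bound the sum of the probabilities of the events involving a fixed
sample on a heavy line \(L\).

\begin{enumerate}[label=\textup{(\roman*)}]
\item The two samples on a heavy line coincide. This contributes at most
\(2/m\).

\item A sample lies on a secant of \(A_0\). Each secant meets \(L\) at most
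once, so this contributes at most \(b^2/m\).

\item Two samples on different heavy lines are collinear with a point
\(u\in A_0\). Fix \(v\in L\). Every \(y\in L\setminus v\) lies outside \(uv\)
and has \(\nu(vy)>1/2\), so \eqref{eq:two-pencils} gives
\[
 \sum_{y\in L}\nu(y)\nu(uy)\le m^{-1}+12m^{-1/3}\le13m^{-1/3}.
\]
These events contribute at most \(78b\,m^{-1/3}\).

\item Three samples on three different heavy lines are collinear. If the
fixed sample is \(y\), the other two form a pair in
\(D(y)\setminus(L\times L)\). These events contribute at most
\(\frac92\cdot2\delta=9\delta\).
\end{enumerate}
As \(9\delta<1/12\), the local lemma applies when \(m\) is large in terms
of~\(b\).
\end{proof}

\section{Selection in hypergraphs of large girth}
\label{sec:rounding}

The local lemma is too weak for the points of \(R\). We replace it by a
sequential rule which compensates each vertex for its chance of being
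blocked. In the absence of short cycles, that chance can be computed one edge
at a time.

A \emph{cycle of length \(\ell\)} in a hypergraph is a cycle of length
\(2\ell\) in its vertex--edge incidence graph. Logarithms are natural.

\begin{lemma}
\label{lem:rounding}
Let \(K,\Delta\) be positive integers and let \(0<\gamma<1\). Let \(H\) be a
finite hypergraph with two kinds of edges, called groups and blocks, and with
a label \(j(v)\in\{1,\dots,K\}\) on each vertex. Put
\(d(v)=\sum_e\binom{|e|-1}2\), summed over the blocks \(e\ni v\). Suppose
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the groups are pairwise disjoint, and the labels within each group are
distinct;
\item every block satisfies \(3\le|e|\le2(1-\gamma)K+1\), and
\(d(v)\le\Delta\) for every \(v\); and
\item \(H\) has no cycle of length at most \(2K(2\Delta+1)\).
\end{enumerate}
Then some set \(A\) contains at most one vertex of each group and at most two
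of each block, and satisfies
\[
 |A|\ge\frac1K\sum_v\left(1-\frac{d(v)}{\gamma^3K^2(1+\log j(v))}\right).
\]
\end{lemma}

\begin{proof}
A vertex shares a block with at most \(2\Delta\) others. By greedy colouring,
each label class splits into \(2\Delta+1\) sets, none of which has two
vertices in a common edge. List these \(T=K(2\Delta+1)\) sets in decreasing
order of label, and process them in turn.

An edge \(e\ni v\) is \emph{open for \(v\)} if it is a group with no earlier
selected vertex, or a block with at most one. Let \(\omega(v,e)\) be the
probability of this event, and let \(\omega(v)\) be the probability that
every edge at \(v\) is open for \(v\). Toss an independent coin at \(v\) with
success probability \(\min\{1,1/(K\omega(v))\}\), taken to be \(1\) if
\(\omega(v)=0\). Select \(v\) if its coin succeeds and all its edges are
open. This defines the process recursively. The selected set \(A\) obeys the
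required limits, and
\begin{equation}
 \Prob(v\in A)=\min\{1/K,\omega(v)\}.
 \label{eq:marginal}
\end{equation}

Whether \(e\) is open for \(v\) depends only on the coins at vertices
reached by walks that leave \(v\) through \(e\) and move to a strictly
earlier vertex at each step. In the incidence graph, such a walk has length
at most \(2(T-1)\) and never returns to \(v\). By (iii), every ball of radius
\(2T\) in that graph is a tree. Different edges at \(v\) therefore depend on
disjoint sets of coins, and
\begin{equation}
 \omega(v)=\prod_{e\ni v}\omega(v,e).
 \label{eq:product}
\end{equation}

A group has at most \(K-j(v)\) vertices earlier than \(v\), so its factor in
\eqref{eq:product} is at least \(j(v)/K\). For a block, Markov's inequality
gives
\[
 \omega(v,e)\ge1-\frac{|e|-1}{2K}\ge\gamma.
\]

Small blocks need a sharper estimate. For a vertex \(y\) of a block \(e\),
let \(Q_y\) be the event that the coin at \(y\) succeeds and every edge at
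\(y\) other than \(e\) is open for \(y\). By the independence just proved,
\[
 \Prob(Q_y)=\frac{\Prob(y\in A)}{\omega(y,e)}\le\frac1{\gamma K}.
\]
In the tree of radius \(2T\) about \(e\), the event \(Q_y\) depends only on
the branch containing \(y\). These events are thus independent as \(y\)
ranges over \(e\). Since \(y\in A\) implies \(Q_y\),
\[
 \log\frac1{\omega(v,e)}\le\frac{1-\omega(v,e)}{\gamma}
 \le\frac1\gamma\binom{|e|-1}2\frac1{(\gamma K)^2}.
\]

Write \(j=j(v)\) and \(u=d(v)/(\gamma^3K^2)\). Then \eqref{eq:marginal} and
\eqref{eq:product} give
\[
 K\,\Prob(v\in A)\ge\min\{1,j\exp(-u)\}\ge1-\frac u{1+\log j}.
\]
The last step is clear if \(u\le\log j\). Otherwise, with \(s=u-\log j\), it
reads \(\exp(-s)\ge(1-s)/(1+\log j)\), which holds because
\(\exp(-s)\ge\max\{0,1-s\}\). Summing over \(v\) proves the lemma.
\end{proof}

\section{Light lines}
\label{sec:light}

We now show that weight outside the heavy lines yields more than two arc
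points per unit. The sample used below has a fixed size on each heavy line,
and the order within its groups is fixed in advance. These two choices keep
every loss proportional to \(S\).

\begin{proposition}
\label{prop:gain}
There is an absolute constant \(m_0\) such that every balanced weighting of
mass \(m\ge m_0\) satisfies
\[
 \alpha(E)\ge2m+\frac\delta2\,\nu(R).
\]
\end{proposition}

\begin{proof}
Let \(K\ge2\) be an integer to be chosen at the end, and put
\[
 \gamma=\delta/4,\qquad \Delta=K^3,\qquad g=2K(2\Delta+1),
 \qquad \Lambda=2(1-\gamma)K.
\]

\emph{The sample.}
We perform independent trials. Each heavy line \(L\) has two groups of \(K\)
trials, labelled \(1,\dots,K\) within each group. Each of these trials
returns a point \(x\in L\) with probability \(\nu(x)/\nu(L)\). Choose an
integer \(n_R>3K\nu(R)\), and perform \(n_R\) further trials with label
\(K\). Each returns \(x\in R\) with probability \((2+\delta)K\nu(x)/n_R\),
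and otherwise returns nothing. The trials that return a point are the
\emph{vertices}, and \(V\) is the set of them. By \eqref{eq:deficit},
\begin{equation}
 \frac{\Exp|V|}K=2h+(2+\delta)\nu(R)=2m+2\kappa+\delta\nu(R).
 \label{eq:sample-size}
\end{equation}

The expected number of vertices at any point \(x\) is at most \(3K\nu(x)\).
The expected number on a light line is at most \(2(1-2\gamma)K\). Indeed, it
is at most \((2+\delta)(1-\delta)K\) if the line lies in \(R\), and at most
\(3K/2\) otherwise, by Lemma~\ref{lem:light}. By independence, these bounds
still hold for the other trials when the outcome of one trial is given.

For a vertex \(v\) at \(x\), let \(\hat d(v)\) count the unordered pairs of
vertices that lie in \(N\setminus x\) for a common light line \(N\ni x\).
Then \eqref{eq:light-pencil} gives
\begin{equation}
 \Exp\bigl[\hat d(v)\mid v\text{ is at }x\bigr]\le\tfrac92K^2\sigma(x).
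 \label{eq:degree}
\end{equation}

\emph{Deletions.}
We delete four kinds of vertices, all defined from the original sample.

\begin{enumerate}[label=\textup{(\alph*)}]
\item Delete every vertex that shares its point with another vertex. By
Lemma~\ref{lem:light}, the expected number of these is at most
\(9K^2\sum_x\nu(x)^2\le18K^2S/m\).

\item Delete a vertex at \(x\) if \(N\setminus x\) contains at least
\(\Lambda\) vertices for some light line \(N\ni x\). Given that the vertex is
at \(x\), the number of vertices in \(N\setminus x\) is a sum of independent
indicators. Its mean is \(\rho\Lambda\), where
\[
 \rho\le\rho_0:=\frac{1-2\gamma}{1-\gamma}<1,
 \qquad \rho\le2\nu(N\setminus x).
\]
Put \(\zeta=\rho_0\exp(1-\rho_0)<1\). By Chernoff's bound, the number reaches
\(\Lambda\) with probability at most
\[
 \bigl(\rho\exp(1-\rho)\bigr)^\Lambda
 \le30\,\nu(N\setminus x)^2\zeta^{\Lambda-2}.
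\]
By \eqref{eq:light-pencil}, the expected number deleted is at most
\(90K\zeta^{\Lambda-2}S\).

\item Delete \(v\) if \(\hat d(v)>\Delta\). By \eqref{eq:degree} and Markov's
inequality, the expected number deleted is at most \(14S\).

\item A \emph{ring} consists of vertices \(v_1,\dots,v_\ell\) at distinct
points \(x_1,\dots,x_\ell\), where \(3\le\ell\le g\), together with one
further vertex on the line \(x_ix_{i+1}\) for each \(i\) for which that line
is light. Indices are cyclic. We require that all these vertices are
distinct, that consecutive lines are distinct, and that \(x_1x_2\) is light.
Delete the first vertex of every ring.

Heavy lines have weight above \(1/2\), so the expected number of rings of
length \(\ell\) is at most
\[
 (3K)^{2\ell}\,2^\ell\sum_{x_1,\dots,x_\ell}\
 \prod_{i=1}^\ell\nu(x_i)\nu(x_ix_{i+1}),
\]
where the sum runs over the sequences of points allowed above. Since
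\(x_\ell\notin x_{\ell-1}x_1\), summing over \(x_\ell\) gives a factor at
most \(6m^{-1/3}\) by \eqref{eq:two-pencils}. Summing over
\(x_{\ell-1},\dots,x_3\) in turn gives factors at most one by
\eqref{eq:one-pencil}. Summing over \(x_2\) gives at most \(\sigma(x_1)\) by
\eqref{eq:light-pencil}. The expected number deleted is therefore at most
\(6g(18K^2)^gm^{-1/3}S\).
\end{enumerate}

\emph{The hypergraph.}
Let \(H\) have the surviving vertices as its vertex set. Its groups are the
nonempty surviving parts of the groups of trials. For each light line with at
least three surviving vertices, those vertices form a block. Then
\(d(v)\le\hat d(v)\), and (a)--(c) ensure conditions (i) and (ii) of
Lemma~\ref{lem:rounding}.

To check (iii), note that the vertices of \(H\) occupy distinct points and
that the two groups on a heavy line are disjoint. Thus two edges that meet
lie on distinct lines and share exactly one vertex. Suppose that a shortest
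cycle has length \(\ell\le g\). Then \(\ell\ge3\), and some edge of the cycle
is a block, because groups are disjoint. Nonconsecutive edges of a shortest
cycle are disjoint. Each block of the cycle therefore has a third vertex
lying in no other edge of the cycle. This gives a ring of surviving vertices,
contrary to (d).

\emph{The arc.}
The set \(A\) supplied by Lemma~\ref{lem:rounding} occupies distinct points,
with at most two on each line, heavy or light. Hence \(|A|\le\alpha(E)\) for
every outcome of the sample. Put
\[
 \tau_K:=\frac1K\sum_{j=1}^K\frac1{1+\log j},
\]
so that \(\tau_K\ge1/(1+\log K)\) and \(\tau_K\to0\) as \(K\to\infty\). The
choice of labels gives, for every point \(x\),
\[
 \sum_{\text{trials }v}\frac{\Prob(v\text{ is at }x)}{1+\log j(v)}
 \le3K\tau_K\nu(x).
\]
Together with \eqref{eq:degree}, this yields
\[
 \frac1K\,\Exp\sum_{v\in V}\frac{\hat d(v)}{\gamma^3K^2(1+\log j(v))}
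 \le14\gamma^{-3}\tau_KS.
\]
Taking expectations in Lemma~\ref{lem:rounding} and allowing for the deleted
vertices, we obtain \(\alpha(E)\ge\Exp|V|/K-\xi S\), where
\[
 \xi=14\gamma^{-3}\tau_K+90\zeta^{\Lambda-2}+\frac{14}K
     +\frac{18K}m+6g(18K^2)^gm^{-1/3}.
\]
Choose \(K\) so that the first three terms sum to at most \(\delta/4\). Then
choose \(m_0\) so that the last two do as well. By \eqref{eq:deficit} and
\eqref{eq:sample-size},
\[
 \alpha(E)\ge2m+2\kappa+\delta\nu(R)-\frac\delta2\bigl(2\kappa+\nu(R)\bigr)
 \ge2m+\frac\delta2\,\nu(R).\qedhere
\]
\end{proof}

\section{The rank-three case}
\label{sec:rank-three}

The two propositions reduce a nearly extremal weighting to its heavy lines
and a set whose arcs have bounded size. We handle that set by removing lines
with many points, an elementary step in the spirit of the structure theorems
of~\cite{PWW}.

\subsection{Covering the support}

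\begin{lemma}
\label{lem:long-lines}
Let \(X\) be a set of points in a simple rank-three matroid, and suppose that
\(\alpha(X)\le b\), where \(b\ge2\). If a line \(L\) contains at least
\(\binom b2+2\) points of \(X\), then
\(\alpha(X\setminus L)\le\alpha(X)-2\). If there is no such line, then
\(|X|\le b^4\).
\end{lemma}

\begin{proof}
The secants of an arc in \(X\setminus L\) cover at most \(\binom b2\) points
of \(L\). Any two other points of \(L\cap X\) extend the arc. For the second
assertion, we may assume \(|X|\ge2\). The secants of a maximal arc in \(X\)
then cover \(X\), so \(|X|\le\binom b2\bigl(\binom b2+1\bigr)\le b^4\).
\end{proof}

\begin{theorem}
\label{thm:cover}
There is an absolute constant \(k_0\) with the following property. Let
\(k\ge k_0\) and \(\varepsilon\in\{0,1\}\). Let \(M\) be a simple rank-three
matroid whose arcs have at most \(2k+\varepsilon\) points, and suppose that
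\(1-p(M)<(k-\frac12)^{-2}\). Then the support of any distribution attaining
\(p(M)\) is covered by \(k\) lines and at most \(\varepsilon\) further
points.
\end{theorem}

\begin{proof}
Restrict \(M\) to the support. As in Section~\ref{sec:optimal}, we obtain a
balanced weighting \(\nu\) of mass \(m>k-\frac12\). Put
\(a=2k+\varepsilon\), so that \(a<2m+2\), and put \(b=1602\). Choose \(k_0\)
so that \(k_0-\frac12\ge\max\{m_0,m_1(b),2b^4\}\).

Proposition~\ref{prop:gain} gives \(\nu(R)<4/\delta=800\). By
\eqref{eq:deficit},
\[
 a-2h<2+2\nu(R)<b.
\]
Proposition~\ref{prop:extension} gives \(\min\{\alpha(R),b\}\le a-2h\), and
hence \(\alpha(R)\le a-2h\).

Starting from \(R\), repeatedly remove a line that contains at least
\(\binom b2+2\) of the remaining points. Suppose that \(\ell\) lines are
removed and that \(R_0\) is left. Lemma~\ref{lem:long-lines} gives
\begin{equation}
 2(h+\ell)+\alpha(R_0)\le2k+\varepsilon,\qquad |R_0|\le b^4.
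 \label{eq:stripped}
\end{equation}
Lines have weight at most one and points at most \(1/m\), so
\[
 k-\tfrac12<m\le h+\ell+b^4/m\le h+\ell+\tfrac12.
\]
Thus \(h+\ell\ge k\). Now \eqref{eq:stripped} forces \(h+\ell=k\) and
\(\alpha(R_0)\le\varepsilon\). Any two points form an arc, so
\(|R_0|\le\varepsilon\).
\end{proof}

\subsection{Proof of the main theorem}

For a probability vector \(z=(z_0,z_1,\dots,z_k)\), put
\[
 f(z):=3z_0^2-2z_0^3+\sum_{i=1}^kz_i^3.
\]
Let \(\theta_1\) be the minimum of \(f\), and let \(\theta_0\) be its minimum
subject to \(z_0=0\). For fixed \(z_0\), the sum of cubes is least exactly
when \(z_1=\dots=z_k\). The resulting function of \(z_0\) has derivative
\(3(1-z_0)\bigl(2z_0-(1-z_0)/k^2\bigr)\), which changes sign at
\(z_0=1/(2k^2+1)\). Both minimisers are therefore unique, and
\begin{equation}
 \theta_0=\frac1{k^2},\qquad
 \theta_1=1-\left(\frac{2k^2}{2k^2+1}\right)^2<\theta_0.
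 \label{eq:thetas}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(M\) have no \(U_{3,2k+1+\varepsilon}\)-minor. We must show that
\(1-p(M)\ge\theta_\varepsilon\). We may assume that \(M\) is simple and that
\(1-p(M)<(k-\frac12)^{-2}\).

Let \(w\) attain \(p(M)\), and let \(L_1,\dots,L_k\) be the lines given by
Theorem~\ref{thm:cover}. Let \(P_i\) consist of the support points on \(L_i\)
and on no earlier line. Let \(P_0\) be the rest of the support, so that
\(|P_0|\le\varepsilon\), and put \(z_i=\sum_{x\in P_i}w_x\). Three samples
fail to form a basis if at least two lie in \(P_0\). They also fail if, for
some \(i\ge1\), all three lie in \(P_i\), or two coincide in \(P_i\) and the
third lies outside it. These events are disjoint, so
\begin{equation}
 1-p(M)\ge f(z)+3\sum_{i=1}^k(1-z_i)\sum_{x\in P_i}w_x^2
 \ge\theta_\varepsilon.
 \label{eq:cover-bound}
\end{equation}

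For sharpness, take disjoint sets of sizes \(n_0,\dots,n_k\) with sum \(n\),
where \(n_0=0\) if \(\varepsilon=0\). Make the first set a parallel class and
each of the others a collinear set of distinct points, with no further
dependent triples. Every arc of the resulting matroid has at most
\(2k+\varepsilon\) elements, and the number of independent triples is
\begin{equation}
 \binom n3-\binom{n_0}3-\binom{n_0}2(n-n_0)-\sum_{i=1}^k\binom{n_i}3.
 \label{eq:construction}
\end{equation}
If \((n_i/n)_i\) tends to the minimiser of \(f\), this number is
\((1-\theta_\varepsilon+o(1))\binom n3\). For any \(n\)-element matroid of
rank \(r\), the uniform distribution gives
\begin{equation}
 p(M)\ge r!\,|\mathcal B(M)|/n^r.
 \label{eq:uniform}
\end{equation}
Hence the bound \(1-\theta_\varepsilon\) is approached.
\end{proof}

\section{Consequences for Tur\'an numbers and densities}

\subsection{The exact number of bases}

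Theorem~\ref{thm:cover} says nothing about points of weight zero. In an
extremal matroid, however, the covering lines have so many points that
Lemma~\ref{lem:long-lines} controls the whole ground set.

\begin{corollary}
\label{cor:exact}
Fix \(k\ge k_0\) and \(\varepsilon\in\{0,1\}\). For all sufficiently large
\(n\), the number \(\ex(n,3,2k+1+\varepsilon)\) is the maximum of
\eqref{eq:construction} over nonnegative integers \(n_0,\dots,n_k\) with sum
\(n\), where \(n_0=0\) if \(\varepsilon=0\).
\end{corollary}

\begin{proof}
The construction gives the lower bound. Let \(M_n\) be extremal. By
\eqref{eq:uniform} and Theorem~\ref{thm:main},
\(1-p(M_n)\to\theta_\varepsilon\). For large \(n\), the inequality
\eqref{eq:cover-bound} therefore applies to the simplification of \(M_n\).
It shows that \(z\) tends to the unique minimiser of \(f\), at which
\(0<z_i<1\) for \(i\ge1\), and that \(\sum_{x\in P_i}w_x^2\to0\). By the
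Cauchy--Schwarz inequality, \(|P_i|\to\infty\) for every \(i\ge1\).

Apply Lemma~\ref{lem:long-lines} to the set of all points of the
simplification, with \(b=2k+\varepsilon\), removing \(L_1,\dots,L_k\) in
turn. At most \(\varepsilon\) points remain. Thus the ground set of \(M_n\)
splits into \(k\) sets of rank at most two, one of which receives the loops,
and at most \(\varepsilon\) parallel classes. The number of bases is at most
\eqref{eq:construction} for the sizes of these sets.
\end{proof}

\subsection{Higher rank}

Contraction carries the upper bound on \(p(M)\) to every rank. A lift of a
projective geometry matches it to first order. This construction is a variant
of that of Ellis, Ivan and Leader~\cite{EIL}, and Peji\'c~\cite{Pejic} also
gives matroid constructions for the large-rank problem. What is new below is
the bound \(4/(t-1)^2\).

\begin{proposition}
\label{prop:higher-rank}
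Let \(t>2k_0\), let \(r\ge3\), and let \(q\le(t-3)/2\) be a prime power. Then
\[
 \frac4{(t-1)^2}\le1-\pi(r,t)\le\frac1{q(q-1)}.
\]
\end{proposition}

\begin{proof}
Write \(t=2k+1+\varepsilon\). Repeated use of Lemma~\ref{lem:kkt} shows that
every rank-\(r\) matroid \(M\) has a rank-three minor \(M'\) with
\(p(M)\le p(M')\). Theorem~\ref{thm:main} and \eqref{eq:uniform} now give
\(1-\pi(r,t)\ge\theta_\varepsilon\), and
\(\theta_\varepsilon\ge4/(t-1)^2\) by \eqref{eq:thetas}.

For the other bound, let \(N\) be the matroid formed by \(\ell\) copies of
each vector of \(\mathbb F_q^{r-1}\). Let \(M\) be the dual of the truncation
of \(N^*\). Its bases are the spanning \(r\)-subsets of \(N\). As
\(\ell\to\infty\), the proportion of \(r\)-subsets that span tends to
\[
 \prod_{i=2}^r(1-q^{-i})\ge1-\frac1{q(q-1)}.
\]

Suppose that \(M\) has a \(U_{3,t}\)-minor. Then there are disjoint sets
\(I\) and \(A\), of sizes \(r-3\) and \(t\), such that every triple in \(A\)
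spans \(N/I\). The rank of \(N/I\) is thus two or three. In rank two, each of
the \(q+1\) one-dimensional subspaces contains at most two elements of \(A\),
so \(t\le2q+2\). In rank three, \(A\) is an arc of \(\mathrm{PG}(2,q)\). Each
of the \(q+1\) lines through one of its points contains at most one other, so
\(t\le q+2\). Both conclusions contradict the choice of \(q\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:densities}]
The rank-three values follow from Theorem~\ref{thm:main},
\eqref{eq:construction} and \eqref{eq:uniform}. By the prime number theorem,
the largest prime \(q\le(t-3)/2\) is \((\frac12+o(1))t\). Both bounds in
Proposition~\ref{prop:higher-rank} are then \((4+o(1))/t^2\), and neither
depends on \(r\).
\end{proof}

\begin{remark}
For small parameters in higher rank, designs can beat the corresponding union
of flats. In rank six with no \(U_{6,7}\)-minor, a hyperplane and a point
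give density \((5/6)^5<0.402\). Consider instead the rank-six matroid whose
hyperplanes are the blocks of the Steiner system \(S(5,8,24)\). The six
blocks determined by the five-element subsets of a basis are disjoint outside
it, so they cover the other \(18\) points. This matroid therefore has no
seven-element circuit, and hence no \(U_{6,7}\)-minor. Its uniform weighting
gives probability \(23\cdot22\cdot21\cdot20\cdot16/24^5>0.427\). We know of
no such exception in rank three.
\end{remark}

\end{document}
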